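\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{geometry,amsmath,amssymb,amsthm,cite,hyperref}
\newtheorem{result}{Result}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\id}{\mathbb{I}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bs}{\boldsymbol{\sigma}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\mm}{\mathbf{m}}
\newcommand{\bx}{\mathbf{x}}
\title{\bf Quantum correlations and steering in a mixed spin-$(1/2,S)$ Heisenberg dimer:
exact temperatures and an advantage of generalized measurements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the mixed spin-$(1/2,S)$ Heisenberg dimer, whose $S=1$ member models a
heterodinuclear CuNi complex. Measurement-induced nonlocality (MIN) is known to survive in this
complex at room temperature. We obtain MIN and its fidelity-based version in closed form and
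show that they vanish at no finite temperature, for any spin and field. We then locate the
temperatures at which the isotropic dimer in zero field loses steering. With two-outcome
measurements the spin $S$ steers the spin $1/2$ exactly for $k_BT<J(S+\frac12)/\ln(4S+3)$.
For $S=1$ we prove that this bound is exact for all projective measurements. Our main result
concerns the opposite direction. In an explicit temperature interval, the spin $1/2$ cannot
steer the spin $1$ by projective measurements, but it can once the three-outcome trine
measurement is allowed. Generalized measurements are therefore strictly stronger than projective
ones for steering, already in a thermal qubit--qutrit state. All derivations are analytic.
\end{abstract}

\noindent{\it Keywords}: Quantum correlation, Heisenberg interaction, Steering, Generalized
measurements.

\section{Introduction}

Correlations between separated systems are a basic resource of quantum information processing,
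and they come in several strengths. Werner showed that an entangled state may still have a local
model \cite{Werner}. Steering lies between entanglement and Bell nonlocality: one party certifies
entanglement without trusting the device of the other \cite{WJD,Review}. Weaker than all of
these are discord \cite{Discord} and measurement-induced nonlocality (MIN) \cite{LuoFu,FMIN},
which can be nonzero in separable states. For a material in thermal equilibrium, each notion has
its own limiting temperature.

Molecular magnets allow these temperatures to be computed. The complex
[Ni(dpt)(H$_2$O)Cu(pba)]$\cdot$2H$_2$O, called CuNi below, is described by a spin-$(1/2,1)$
Heisenberg dimer with $J/k_B=141$~K \cite{Hagiwara}. \v{C}en\v{c}arikov\'a and Stre\v{c}ka found
that its entanglement ends near $150$~K \cite{CS}. Bhuvaneswari, Muthuganesan and Radha reported
that its fidelity-based MIN is still present at $300$~K \cite{BMR}. Later work treated other
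discord-type measures for arbitrary spin \cite{HKY}, and compared MIN, negativity and the CHSH
parameter in axially symmetric qubit--qutrit states \cite{AM}.

The sharpest results known to us are those of Song and Bae \cite{SB}. They study the
rotationally invariant qubit--qutrit states $\rho_v$, $0\le v\le1$, which are the zero-field
thermal states of the isotropic dimer. They show that the spin $1$ steers by two-outcome
measurements exactly for $v>2/3$, and that the qubit steers by projective measurements only for
$v>3/4$. By a computer-assisted proof, the qubit cannot steer by any positive operator-valued
measure (POVM) for $v\le0.69$. These statements leave open what a three-outcome measurement of the
spin $1$ can do, and whether POVMs on the qubit can do better than $3/4$.

The second point is an instance of a general question, which goes back to Werner and Barrett
\cite{Werner,Barrett}: can POVMs reveal steering when all projective measurements fail? They
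cannot for two-qubit Werner states \cite{ZC,Renner}, for two-qubit states with maximally mixed
marginals \cite{Zhang}, or for Werner states in any dimension \cite{ZhangChen}. Three outcomes
can be better than two \cite{NG}, but that is a different comparison. In Ref.~\cite{Zhang} the
question is posed for channels.

Here we show that the answer is yes, and that the CuNi model provides the example. To our
knowledge it is the first one. We also settle the three-outcome projective measurements of the
spin $1$, which completes the exact projective steering diagram of the zero-field dimer. Finally,
we extend the two-outcome threshold to every spin, and the room-temperature observation of
Ref.~\cite{BMR} to every spin and temperature.

Section~\ref{sec2} defines the correlations and Sec.~\ref{sec3} the model. The results are derived
in Secs.~\ref{sec41}--\ref{sec44} and applied to CuNi in Sec.~\ref{sec45}. Section~\ref{sec5}
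concludes.

\section{Measurement-induced nonlocality and steering}\label{sec2}

Let $\rho$ be a state of two parties $a$ and $b$. The Hilbert--Schmidt MIN \cite{LuoFu} and the
fidelity-based MIN (F-MIN) \cite{FMIN} are
\begin{equation}
N_2=\max_\Pi\|\rho-\Pi(\rho)\|_2^2,\qquad
N_{\mathcal F}=1-\min_\Pi\frac{[\Tr\rho\,\Pi(\rho)]^2}{\Tr\rho^2\,\Tr\Pi(\rho)^2},
\end{equation}
where $\Pi$ runs over the von Neumann measurements on $a$ that leave $\rho^a$ unchanged. Since
$\Pi$ is an orthogonal projection for the Hilbert--Schmidt product,
$\Tr\rho\,\Pi(\rho)=\Tr\Pi(\rho)^2=\Tr\rho^2-\|\rho-\Pi(\rho)\|_2^2$. Hence
\begin{equation}\label{ratio}
N_{\mathcal F}=N_2/\Tr\rho^2 .
\end{equation}

If $a$ measures a POVM $E=\{E_j\}$, then $b$ is left with the unnormalized states
$\rho_{j|E}=\Tr_a[(E_j\otimes\id)\rho]$. A local hidden state (LHS) model for a class of
measurements is one probability measure $\mu$ on the pure states of $b$, together with response
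probabilities $f_{j|E}$, such that
\begin{equation}
\rho_{j|E}=\int f_{j|E}(\psi)\,|\psi\rangle\langle\psi|\,d\mu(\psi)
\end{equation}
for every $E$ in the class. If there is no such model, $a$ steers $b$ with that class
\cite{WJD}. Steering of $a$ by $b$ is defined in the same way. For any Hermitian operators $F_j$,
an LHS model obeys
\begin{equation}\label{score}
\sum_j\Tr F_j\rho_{j|E}\le\int\max_j\langle\psi|F_j|\psi\rangle\,d\mu(\psi).
\end{equation}
We shall average this bound over rotations of the measurement. The integrands are continuous on
compact sets, so the averages are uniform limits of finite sums. A strict violation therefore
needs only finitely many settings. Below, $d\mm$ is the uniform probability measure on the unit
sphere, $\E$ denotes an average, and $x_+=\max(x,0)$.

\section{The model and thermalization}\label{sec3}

Party $a$ holds a spin $1/2$ with Pauli matrices $\bs$. Party $b$ holds a spin $S$ with spin
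operators $\bS$ and dimension $d=2S+1$. The Hamiltonian is
\begin{equation}
\mathcal H=\frac J2\left[\Delta(\sigma_xS_x+\sigma_yS_y)+\sigma_zS_z\right]
+DS_z^2-\frac{h_1}2\sigma_z-h_2S_z ,
\end{equation}
with $J>0$ and $h_i=g_i\mu_BB$. For $S=1$ this is the model of Refs.~\cite{CS,BMR}. It splits
into the levels $|{\uparrow},S\rangle$, $|{\downarrow},-S\rangle$ and the blocks
$\{|{\uparrow},k\rangle,|{\downarrow},k+1\rangle\}$, $k=-S,\dots,S-1$. The diagonal and
off-diagonal elements are
\begin{equation}
\epsilon_k^{\uparrow,\downarrow}=\pm\tfrac12(Jk-h_1)+Dk^2-h_2k,\qquad
\nu_k=\tfrac12J\Delta\sqrt{(S-k)(S+k+1)} .
\end{equation}
Put $\bar\epsilon_k=(\epsilon_k^\uparrow+\epsilon_{k+1}^\downarrow)/2$ and
$\omega_k=[(\epsilon_k^\uparrow-\epsilon_{k+1}^\downarrow)^2/4+\nu_k^2]^{1/2}$. With
$\beta=1/k_BT$, the thermal state $\rho=e^{-\beta\mathcal H}/\mathcal Z$ has
\begin{align}
\mathcal Z(\beta)&=e^{-\beta\epsilon_S^\uparrow}+e^{-\beta\epsilon_{-S}^\downarrow}
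+2\sum_ke^{-\beta\bar\epsilon_k}\cosh\beta\omega_k,\\
c_k&=\langle{\uparrow},k|\rho|{\downarrow},k+1\rangle
=-\frac{\nu_k}{\mathcal Z\omega_k}\,e^{-\beta\bar\epsilon_k}\sinh\beta\omega_k .\label{ck}
\end{align}

In the isotropic case at zero field ($\Delta=1$, $D=B=0$), the operator $\bs\cdot\bS$ has only the
eigenvalues $S$ and $-(S+1)$. The thermal state is then
\begin{equation}\label{rhov}
\rho_v=\frac1{2d}\left(\id-\frac vS\,\bs\cdot\bS\right),\qquad
k_BT=\frac{J(S+\frac12)}{\ln\dfrac{S+v(S+1)}{S(1-v)}} ,
\end{equation}
where $v$ decreases from $1$ to $0$ as $T$ increases. By Schliemann's criterion \cite{Schliemann},
$\rho_v$ is entangled exactly for $v>S/(S+1)$, that is, for
\begin{equation}\label{TE}
k_BT<J(S+\tfrac12)/\ln(2S+2).
\end{equation}
An LHS model at some $v$ gives one at every smaller $v$, by mixing with white noise.

\section{Results and Discussions}

\subsection{Quantum correlation in thermal states}\label{sec41}

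Define $K_\perp=2\sum_kc_k^2$ and
$K_z=\sum_k(\langle{\uparrow},k|\rho|{\uparrow},k\rangle-
\langle{\downarrow},k|\rho|{\downarrow},k\rangle)^2$.

\begin{result}\label{R1}
For all parameters,
\begin{equation}\label{MIN}
N_2=\begin{cases}K_\perp,&\rho^a\ne\id/2,\\[2pt]
\frac12\left(K_\perp+\max\{K_\perp,K_z\}\right),&\rho^a=\id/2,\end{cases}
\qquad N_{\mathcal F}=\frac{\mathcal Z(\beta)^2}{\mathcal Z(2\beta)}\,N_2 .
\end{equation}
If $\Delta\ne0$, both are positive for all $0<T<\infty$, and
$N_{\mathcal F}\ge\frac16S(S+1)(\beta J\Delta)^2\,[1+O(\beta)]$ as $\beta\to0$.
\end{result}

\begin{proof}
Write $\rho=\frac12(\id\otimes\rho^b+\sum_i\sigma_i\otimes R_i)$. The block structure gives
$K:=(\Tr R_iR_j)_{ij}=\operatorname{diag}(K_\perp,K_\perp,K_z)$. A measurement along $\bn$ removes
the components of $(R_x,R_y,R_z)$ orthogonal to $\bn$, so
$\|\rho-\Pi(\rho)\|_2^2=\frac12(\Tr K-\bn^{t}K\bn)$. The state $\rho^a$ is diagonal. It forces
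$\bn=\pm\hat z$ unless it equals $\id/2$, in which case every $\bn$ is allowed. With
Eq.~\eqref{ratio} this gives Eq.~\eqref{MIN}. By Eq.~\eqref{ck}, $N_2\ge K_\perp>0$. The last
claim follows from $c_k=-\beta\nu_k/2d+O(\beta^2)$, $\sum_k\nu_k^2=J^2\Delta^2S(S+1)d/6$ and
$\Tr\rho^2=1/2d+O(\beta^2)$.
\end{proof}

The calculation is elementary, and comparable ones exist for related measures and for $S=1$
\cite{HKY,AM}. It shows that neither MIN has a threshold temperature. The greater robustness of
F-MIN noted in Ref.~\cite{BMR} is the factor $1/\Tr\rho^2\le2d$. Sharp temperatures belong to
the stronger correlations, and from now on we study these for the state $\rho_v$.

\subsection{Steering for arbitrary spin}\label{sec42}

The next result extends the thresholds of Refs.~\cite{WJD} ($S=1/2$) and \cite{SB} ($S=1$). The
inequality used in part (a) is the spin-$S$ form of the one in Ref.~\cite{SB}.

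\begin{result}\label{R2}
{\rm(a)} The spin $S$ steers the spin $1/2$ by two-outcome measurements if and only if
$v>2S/(2S+1)$, that is,
\begin{equation}\label{TS}
k_BT<J(S+\tfrac12)/\ln(4S+3).
\end{equation}
{\rm(b)} The spin $1/2$ cannot steer the spin $S$ by projective measurements if
$v\le(2S+1)/(2S+2)$ for integer $S$, or if $v\le2S/(2S+1)$ for half-integer $S$.
\end{result}

\begin{proof}
(a) An effect $E$ on the spin $S$ leaves the qubit in
\begin{equation}\label{cond}
\tfrac12(t\,\id-\mathbf u\cdot\bs),\qquad t=\frac{\Tr E}d,\qquad
\mathbf u=\frac{v\,\Tr E\bS}{Sd}.
\end{equation}
Let $b$ test whether $\mm\cdot\bS=S$ for a uniformly random $\mm$. Score a positive answer with
$F=-\mm\cdot\bs-(1-2/d)$ and a negative one with $0$. By Eq.~\eqref{score}, an LHS model scores at
most $\int(m_z-1+2/d)_+\,d\mm=1/d^2$. The state scores $(v-1+2/d)/d$, which is larger when
$v>1-1/d$.

Conversely, take the hidden states $\frac12(\id-\mm\cdot\bs)$ with uniform $\mm$. A spherical cap
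of measure $t$ has a first moment of length $t(1-t)$. Mixing its indicator with the constant
response $t$ reproduces Eq.~\eqref{cond} whenever $|\mathbf u|\le t(1-t)$. Now let $\tau=\Tr E$.
For integer $\tau$, the $\tau$ largest eigenvalues of $\bn\cdot\bS$ add up to $\tau(d-\tau)/2$.
For other $\tau$, the maximum of $\Tr(E\,\bn\cdot\bS)$ is the linear interpolation of these
values, which lies below the same concave function. Hence $|\mathbf u|\le(vd/2S)\,t(1-t)$, and the
model works for $v\le2S/d$.

(b) Let $L=\sum_{k=-S}^S|k|$. Choose $\mm$ uniformly and $k$ with probability $|k|/L$. Give $b$ the
eigenstate of $\mm\cdot\bS$ with eigenvalue $k$. When asked for $\bn\cdot\bs$, party $a$ answers
$-\operatorname{sgn}(k\,\bn\cdot\mm)$. The two conditional states add up to $\id/d$ by rotational
invariance, and their difference is
\begin{equation}
-\frac1L\int\operatorname{sgn}(\bn\cdot\mm)\,\mm\cdot\bS\,d\mm=-\frac{\bn\cdot\bS}{2L}.
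\end{equation}
For $\rho_v$ the difference is $-v\,\bn\cdot\bS/(Sd)$, so the model reproduces $v=Sd/2L$. Finally,
$L=S(S+1)$ for integer $S$ and $L=d^2/4$ for half-integer $S$.
\end{proof}

Every integer spin therefore has a temperature interval of one-way steering under projective
measurements, $2S/(2S+1)<v\le(2S+1)/(2S+2)$.

\subsection{Steering by projective measurements on the spin 1}\label{sec43}

From here on $S=1$. A projective measurement of a qutrit can have three outcomes, and three
outcomes can reveal steering that two cannot \cite{NG}. We show that this does not happen here.

\begin{result}\label{R3}
The spin $1$ steers the spin $1/2$ by projective measurements if and only if $v>2/3$, that is,
$k_BT<3J/(2\ln7)$.
\end{result}

\begin{proof}
By Result~\ref{R2}(a), it remains to simulate every orthonormal basis $\{\psi_1,\psi_2,\psi_3\}$ at
$v=2/3$, with the same hidden states. Put $\bx_j=\langle\psi_j|\bS|\psi_j\rangle$, so that
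$\sum_j\bx_j=0$. Call a triple of vectors \emph{admissible} if there are $f_j\ge0$ with
$\sum_jf_j=1$ and
\begin{equation}
\int f_j\,d\mm=\frac13,\qquad\int f_j\,\mm\,d\mm=\frac29\,\bx_j .
\end{equation}
By Eq.~\eqref{cond}, we must show that $(\bx_1,\bx_2,\bx_3)$ is admissible. The admissible triples
form a convex set that is invariant under permutations and under $O(3)$. Every linear contraction
of $\mathbb R^3$ is a mixture of orthogonal maps, so contractions preserve admissibility.

\emph{Step 1: reduction to two parameters.} Choose the $z$ axis orthogonal to all $\bx_j$. Let
$|0\rangle$ be the state with $S_z=0$ and put $w_j=|\langle\psi_j|0\rangle|^2$. For a unit vector
$\bn\perp\hat z$ we have $\bn\cdot\bS=|0\rangle\langle e|+|e\rangle\langle0|$, with a unit vector
$|e\rangle\perp|0\rangle$. For real $\gamma_j$ and $C=\sum_j\gamma_j|\psi_j\rangle\langle\psi_j|$,
the Cauchy--Schwarz inequality gives
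\begin{equation}
\Big|\sum_j\gamma_j\bx_j\Big|^2=\max_{\bn}\big(2\operatorname{Re}\langle0|C|e\rangle\big)^2
\le4\Big[\sum_jw_j\gamma_j^2-\Big(\sum_jw_j\gamma_j\Big)^2\Big].
\end{equation}
Our triple is thus the image, under a contraction, of a triple with Gram matrix
$4(w_j\delta_{jk}-w_jw_k)$. That triple also sums to zero. It suffices to treat it, and we call it
$\bx_j$ from now on.

Let $w_3$ be the smallest weight. We may assume $0<w_1,w_2<1$, since otherwise all $\bx_j$ vanish.
With $o_j=\sqrt{w_j/(1-w_j)}$, the lengths of $\bx_1,\bx_2$ are $r_j=2o_j/(1+o_j^2)\le1$, and the
cosine of their angle is $-\kappa$ with $\kappa=o_1o_2$. We have
$\kappa^2=w_1w_2/(w_1w_2+w_3)$ and $3w_1w_2\ge w_3$, so $\kappa\ge1/2$. Moreover,
\begin{equation}\label{sum}
r_1+r_2=\frac{2(1+\kappa)(o_1+o_2)}{(o_1+o_2)^2+(1-\kappa)^2}\le1+\ell(\kappa),\qquad
\ell(\kappa):=\frac{4\sqrt\kappa}{1+\kappa}-1 ,
\end{equation}
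because $o_1+o_2\ge2\sqrt\kappa\ge1-\kappa$ and the fraction decreases in $o_1+o_2$ in that range.

\emph{Step 2: caps.} Fix the directions $\bn_1,\bn_2$ of $\bx_1,\bx_2$. The pairs $(r_1,r_2)$ that
give admissible triples form a convex set $\mathcal K$, symmetric under $r_1\leftrightarrow r_2$
and containing $(0,0)$. The cap $\mm\cdot\bn_1>1/3$ has measure $1/3$ and first moment
$\frac29\bn_1$. Taking it for outcome $1$ and the band $|\mm\cdot\bn_1|<1/3$ for outcome $2$ gives
$(1,0)\in\mathcal K$. If $\kappa\ge7/9$, the caps around $\bn_1$ and $\bn_2$ do not overlap. Then
$(1,1)\in\mathcal K$ and we are done.

For $1/2\le\kappa\le7/9$ it suffices to prove $(1,\ell)\in\mathcal K$. Indeed, $\mathcal K$ then
contains the pentagon $0\le r_j\le1$, $r_1+r_2\le1+\ell$, and Eq.~\eqref{sum} applies.

\emph{Step 3: dividing the complement of a cap.} Take new axes with $\bn_1=\hat z$, let $f_1$ be
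the indicator of $m_z>1/3$, and write $\bx_2=(Y,0,-X)$. The attainable points $(X,Y)$ form a convex
set. It is invariant under $Y\to-Y$, and under $X\to1-X$ by exchanging outcomes $2$ and $3$. A cap
touching the first one gives the point $(7/9,4\sqrt2/9)$, where $4\sqrt2/9>0.628$.

Next let $f_2$ be the indicator of
\begin{equation}
-1\le z\le\tfrac13,\qquad|\varphi|\le\tfrac\pi2-\tfrac{3\pi}{16}\left(z+\tfrac13\right),
\end{equation}
where $z=m_z$ and $\varphi$ is the azimuth. This set has measure $1/3$. Using
$\int_{-1}^{1/3}(z+\frac13)^2dz=16/81$ and $\cos\alpha\ge1-\alpha^2/2$, we find $X=7/12$ and
\begin{equation}
Y=\frac9{4\pi}\int_{-1}^{1/3}\!\sqrt{1-z^2}\,\cos\!\left[\tfrac{3\pi}{16}(z+\tfrac13)\right]dz
\ge\frac9{4\pi}\left(\frac\pi4+\frac{\sqrt2}9+\frac12\arcsin\frac13\right)-\frac\pi{128}>0.77 .
\end{equation}
By convexity and the two symmetries, every point with
\begin{equation}\label{poly}
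\tfrac5{12}\le X\le\tfrac79,\qquad0\le Y\le0.77,\qquad Y+0.73X\le1.195
\end{equation}
is attainable.

The point we need is $(X,Y)=\ell(\kappa)\,(\kappa,\sqrt{1-\kappa^2})$. The function $\ell$ is
increasing and concave, since $\ell'=2(1-\kappa)/[\sqrt\kappa(1+\kappa)^2]$ is positive and
decreasing. Also $0.885<\ell\le1$, which gives the bounds on $X$. For the other two conditions we
bound each concave factor by its tangent, with rounded coefficients. With $t=\kappa-\frac12\ge0$,
\begin{equation}
Y\le(0.8857+0.6286\,t)(0.8661-0.5773\,t)<0.768 .
\end{equation}
With $t=\kappa-0.7\in[-0.2,0.078]$,
\begin{equation}
Y+0.73X=\ell\cdot\big(\sqrt{1-\kappa^2}+0.73\kappa\big)
\le(0.9687+0.248\,t)(1.2252-0.25\,t)<1.192 .
\end{equation}
Thus Eq.~\eqref{poly} holds.
\end{proof}

\subsection{Steering by generalized measurements on the spin 1/2}\label{sec44}

We now let the qubit measure. A trine is the POVM
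\begin{equation}
E_j=\tfrac13(\id-\bn_j\cdot\bs),\qquad j=0,\pm1,
\end{equation}
where the $\bn_j$ are coplanar unit vectors at angles of $120^\circ$.

\begin{result}\label{R4}
For $0.74925\le v\le3/4$, the state $\rho_v$ has an LHS model for all projective measurements on the
spin $1/2$, but none for projective measurements and trines together.
\end{result}

The projective model is Result~\ref{R2}(b) at $S=1$, and the threshold $3/4$ is due to
Ref.~\cite{SB}. The idea for the second claim is as follows. Near $v=3/4$, the projective data
force the hidden states to be nearly spin-coherent. Coherent states carry a quadrupole moment,
whereas the conditional states have none. For two outcomes the quadrupoles cancel by inversion
symmetry. For a trine they cannot be cancelled without losing too much polarization. Rigidity of
the hidden ensemble at a threshold has been used before to prove two-copy steering
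\cite{CZ,ZhangChen}.

\begin{proof}
We use two scores. In the first, $a$ measures $\frac12(\id\mp\bn\cdot\bs)$ for a uniformly random
$\bn$, and $F_\pm=\pm\bn\cdot\bS$. Call the mean score $P$. In the second, $a$ measures a trine in a
uniformly random orientation, and
\begin{equation}
F_j=\bn_j\cdot\bS-\tfrac54\left[(\bn_j\cdot\bS)^2-(\mathbf t_j\cdot\bS)^2\right],
\end{equation}
where $\mathbf t_j$ is a unit vector in the plane of the trine orthogonal to $\bn_j$. Call the mean
score $W$. The conditional states of $\rho_v$ are $(\id\pm v\,\bn\cdot\bS)/6$ and
$(\id+v\,\bn_j\cdot\bS)/9$. The quadratic terms do not contribute, and
\begin{equation}\label{PW}
P=W=2v/3 .
\end{equation}
We prove that every LHS model has $P\le1/2$ and, if $P\ge0$, satisfies
\begin{equation}\label{ineq}
W\le0.4909+0.812\,\Phi(1-2P),\qquad\Phi(x):=x\,(3-\ln x),\quad\Phi(0):=0 .
\end{equation}
The function $\Phi$ is increasing and concave on $[0,1]$.

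\emph{Step 1: the hidden states.} In the Cartesian basis, a pure spin-$1$ state is a vector in
$\mathbb C^3$. A choice of phase makes its real and imaginary parts orthogonal. Equivalently, it is
a real superposition of the states $|\pm1\rangle$ in a suitable orthonormal frame
$(\mathbf u,\mathbf u',\mm)$. Its moments are
\begin{equation}
\langle\bS\rangle=r\,\mm,\qquad
\langle(\bn\cdot\bS)^2\rangle=\tfrac12\left[1+(\bn\cdot\mm)^2\right]
+\tfrac\varepsilon2\left[(\bn\cdot\mathbf u)^2-(\bn\cdot\mathbf u')^2\right],
\end{equation}
with $0\le r\le1$ and $\varepsilon=\sqrt{1-r^2}$. Equation~\eqref{score} gives
\begin{equation}\label{two}
P\le\frac12\int r\,d\mu,\qquad W\le\int G\,d\mu,\qquad G:=\E\max_j\langle F_j\rangle .
\end{equation}
To compute $G$, fix $\bn_j$ in the $xy$ plane at azimuth $\varphi_j=2\pi j/3$, and let the frame be
uniformly random instead. Write $\mm=(s\cos\varphi,s\sin\varphi,z)$. Then
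$\langle F_j\rangle=q_j+\varepsilon\delta_j$, where
\begin{equation}
q_j=rs\cos(\varphi-\varphi_j)-\tfrac58s^2\cos2(\varphi-\varphi_j)
\end{equation}
and $\delta_j$ collects the terms in $\mathbf u,\mathbf u'$. Direct subtraction gives
\begin{equation}\label{diff}
q_1-q_{-1}=\frac{5\sqrt3}4\,m_y\left(m_x+\frac{4r}5\right),\qquad
\delta_1-\delta_{-1}=\frac{5\sqrt3}4\,(u_xu_y-u'_xu'_y).
\end{equation}
The other differences follow by rotating through $120^\circ$.

\emph{Step 2: coherent states.} The function $g(r)=\E\max_jq_j$ is convex. It is also even, as the
shift $\varphi\to\varphi+\pi$ shows. Hence $g(r)\le g(1)$. Set $r=1$. By symmetry we may restrict
to $0\le\varphi\le\pi/3$. There $q_1\ge q_{-1}$ by Eq.~\eqref{diff}, and
\begin{equation}
q_1-q_0=\sqrt3\,s\sin\alpha\left(\tfrac54s\cos\alpha-1\right),\qquad\alpha=\tfrac\pi3-\varphi .
\end{equation}
So $\max_jq_j=q_0+(q_1-q_0)_+$. The last bracket is negative at $\alpha=\pi/3$, and the average
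over $\varphi$ is
\begin{equation}
\frac{3\sqrt3}{2\pi}\left[s-\frac5{16}s^2+\frac45\left(\frac54s-1\right)_+^2\right].
\end{equation}
Now integrate over $z\in[0,1]$ with $s=\sqrt{1-z^2}$. The three terms give $\pi/4$, $-5/24$ and
$33/50-\arcsin(3/5)$. Therefore
\begin{equation}\label{g1}
g(1)=\frac{3\sqrt3}{2\pi}\left(\arctan\frac17+\frac{271}{600}\right)<0.4909 .
\end{equation}
This is below $1/2$, which already proves the claim at $v=3/4$, where Eq.~\eqref{two} forces $r=1$.

\emph{Step 3: the other states.} Rotating $(\mathbf u,\mathbf u')$ through $90^\circ$ about $\mm$
reverses all $\delta_j$ and keeps all $q_j$. Suppose $j$ maximizes $q+\varepsilon\delta$ and $k$
maximizes $q-\varepsilon\delta$. The mean of the two maxima is then
$\max(q_j,q_k)+\frac12[\varepsilon(\delta_j-\delta_k)-|q_j-q_k|]$. The three pairs $\{j,k\}$ are
equivalent under rotation, so
\begin{equation}\label{pair}
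G\le g(r)+\tfrac32\,\E\big(\varepsilon|\delta_1-\delta_{-1}|-|q_1-q_{-1}|\big)_+ .
\end{equation}
We have
\begin{equation}
u_xu_y-u'_xu'_y=\operatorname{Re}\big[(u_x+iu'_x)(u_y+iu'_y)\big]
=\sqrt{(1-m_x^2)(1-m_y^2)}\,\cos\chi ,
\end{equation}
where $\chi$ is uniform and independent of $\mm$. Also $|m_y|=\sqrt{1-m_x^2}\,\sin(\pi t/2)$, where
$t\in[0,1]$ and $m_x\in[-1,1]$ are independent and uniform. Put $\tau=\varepsilon|\cos\chi|$ and
$A=|m_x+4r/5|$. Insert Eq.~\eqref{diff} into Eq.~\eqref{pair}, take out the factor
$\sqrt{1-m_x^2}\le1$, and use $\sin(\pi t/2)\ge t$. This gives
\begin{equation}
G\le g(1)+\frac{15\sqrt3}8\,\E(\tau-At)_+ .
\end{equation}
Since $\Pr(A\le x)\le x$, replacing $A$ by a uniform variable on $[0,1]$ can only increase the
right-hand side. Moreover $\int_0^1\!\int_0^1(\tau-At)_+\,dt\,dA=\Phi(\tau^2)/4$. Hence
\begin{equation}
G\le g(1)+\frac{15\sqrt3}{32}\,\E\,\Phi(\tau^2),\qquad\frac{15\sqrt3}{32}<0.812 .
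\end{equation}
Finally, $\E\,\tau^2=(1-r^2)/2\le1-r$, and $\int(1-r)\,d\mu\le1-2P$ by Eq.~\eqref{two}. Jensen's
inequality and Eq.~\eqref{g1} now give Eq.~\eqref{ineq}.

\emph{Step 4: the violation.} For $0.74925\le v\le3/4$, Eq.~\eqref{PW} gives $W\ge0.4995$ and
$0\le1-2P\le10^{-3}$. Since $\Phi(10^{-3})<0.00991$, the right-hand side of Eq.~\eqref{ineq} is
below $0.4990$. No LHS model exists.
\end{proof}

For $v>3/4$ we have $P>1/2$, so projective measurements steer, as in Ref.~\cite{SB}.
Result~\ref{R4} has three consequences.

First, the effect is stable. For $0.74925\le v<3/4$, the state $\rho_v$ is a mixture of $\rho_{3/4}$
with a positive amount of $\id/6$. All states close to $\id/6$ are separable \cite{GB}, so all
states close to $\rho_v$ have a projective LHS model. The violation of Eq.~\eqref{ineq} is strict
and persists as well. The advantage of POVMs thus holds on an open set of states, which includes
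the thermal states with sufficiently small $B$, $D$ and $\Delta-1$.

Second, consider the qutrit-to-qubit map
\begin{equation}
\Lambda(\omega)=\tfrac12\left[\id+\tfrac34\Tr(\omega\bS)\cdot\bs\right].
\end{equation}
It is a channel: regard the spin $1$ as two symmetric qubits, discard one and depolarize the other.
Its adjoint sends the effects used above to three times the conditional states of $\rho_{3/4}$, up
to $\bn\to-\bn$. LHS models then correspond to joint measurements \cite{JM1,JM2}. So $\Lambda$
makes all projective measurements jointly measurable, but not all POVMs. This answers the general
question of Ref.~\cite{Zhang} in the negative: breaking the incompatibility of projective
measurements does not imply breaking that of POVMs.

Third, projective steering can be removed in both directions at once. For a state of full rank,
each party has an invertible local filter after which it cannot steer by any POVM
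\cite[Theorem~1]{SB}. Apply such a filter to the spin $1$ of $\rho_{3/4}$. An invertible filter on
the steered party maps LHS models to LHS models in both directions, so Result~\ref{R4} still holds.
The filtered state is steerable, although neither party can steer by projective measurements.

\subsection{Quantum correlation in the CuNi complex}\label{sec45}

We take $S=1$, $J/k_B=141$~K, $\Delta=1$ and $D=0$ \cite{Hagiwara}. At zero field the $g$ factors
play no role. Equations~\eqref{rhov} and \eqref{MIN} give
\begin{equation}
v=\frac{e^{3\beta J/2}-1}{e^{3\beta J/2}+2},\qquad N_2=\frac{2v^2}9,\qquad
N_{\mathcal F}=\frac{4v^2}{3(1+2v^2)} .
\end{equation}
At $300$~K, $N_2\approx0.014$ and $N_{\mathcal F}\approx0.076$. The room-temperature correlation
of Ref.~\cite{BMR} is thus confirmed, and it belongs to a separable state. By Eq.~\eqref{TE},
entanglement ends at $3J/(2k_B\ln4)\approx152.6$~K. This agrees with Ref.~\cite{CS} and replaces
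the value of $141$~K quoted in Ref.~\cite{BMR}. Table~\ref{tab} collects the hierarchy.

\begin{table}[ht]
\centering\small
\begin{tabular}{llll}
\hline
Property & Condition & CuNi & Origin\\
\hline
MIN and F-MIN nonzero & iff $v>0$ & all finite $T$ & Result~\ref{R1}\\
Entangled & iff $v>1/2$ & $T<152.6$ K & \cite{Schliemann}\\
Ni steers Cu, projective & iff $v>2/3$ & $T<108.7$ K & ``if'' \cite{SB}; ``only if'' Result~\ref{R3}\\
Cu steers Ni, POVMs & only if $v>0.69$ & $T<103.8$ K & \cite{SB}\\
Cu steers Ni, POVMs & if $v\ge0.74925$ & $T\le91.99$ K & Result~\ref{R4}\\
Cu steers Ni, projective & iff $v>3/4$ & $T<91.85$ K & \cite{SB}\\
\hline
\end{tabular}
\caption{Correlations of the CuNi model at zero field. Temperatures are rounded.}\label{tab}
\end{table}

Under projective measurements, steering is two-way below $3J/(2k_B\ln10)$, one-way from there to
$3J/(2k_B\ln7)$, and absent at all higher temperatures. Between $91.86$~K and $91.99$~K, Cu steers
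Ni only if nonprojective measurements are allowed. This interval is narrow, and we do not claim
that it is the whole region in which POVMs have an advantage. All these numbers are predictions of
the model and assume that the two spins can be measured separately.

\section{Conclusion}\label{sec5}

In the mixed-spin dimer with $\Delta\ne0$, MIN and F-MIN are nonzero at every finite temperature,
whereas steering ends at sharp temperatures. For the isotropic dimer in zero field, we found the
exact two-outcome threshold for steering by a spin of any size. For $S=1$ we proved that it is also
the threshold for all projective measurements. In the opposite direction, the explicit inequality
\eqref{ineq} shows that trine measurements reveal steering which no projective measurements can.
The equivalence of the two classes, known for Werner states and for two-qubit states with maximally
mixed marginals, therefore fails in dimension $2\times3$.

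Three questions remain open. The POVM threshold for steering by the spin $1/2$ is only confined
between $v=0.69$ and $v=0.74925$. We have not decided whether POVMs on the spin $1$ can steer for
some $v\le2/3$. Our example also leaves open whether a gap between the two classes can occur for
two qubits.

\end{document}
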